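\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}

\newcommand{\nclose}[1]{\langle\!\langle#1\rangle\!\rangle}
\newcommand{\neb}{\mathcal N}
\newcommand{\hX}{\widehat X}
\newcommand{\hS}{\widehat S}
\newcommand{\hD}{\widehat D}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal E}
\DeclareMathOperator{\Cone}{Cone}

\title{CAT(0) quotients of rank one groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arenas, Jankiewicz and Wise conjectured that a non-elementary CAT(0) group with a rank one element has a proper quotient of the same kind. We prove this for all geodesically complete Euclidean polyhedra of dimension three, for those of any dimension without exceptional links, and for all groups that split over a convex subgroup.
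\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

Lattices in products of trees can be simple \cite{BM}. At the other extreme, call $G$ a \emph{rank one group} if it acts geometrically on a CAT(0) space, contains a rank one isometry, and is not virtually cyclic. Such a group has many quotients. The difficulty is to find one that is still nonpositively curved.

\begin{conj}[{\cite[Conj~1.3]{AJW}}]\label{conj}
Every rank one group has a proper quotient that is a rank one group.
\end{conj}

Arenas, Jankiewicz and Wise proved the analogous statement for cube complexes, by extending hyperplanes to walls in the quotient. We give a construction that needs no walls.

By a \emph{Euclidean polyhedron} we mean a piecewise Euclidean cell complex, on which groups act cellularly. If it is CAT(0) and geodesically complete, then each space of directions is uniquely a join of a round sphere and indecomposable factors \cite{Lytchak}. A factor is \emph{exceptional} if it has diameter $\pi$ in its length metric but is not a spherical building.

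\begin{thm}[CAT(0) quotients]\label{thm:intro}
Let $G$ be a rank one group acting geometrically on a CAT(0) space $X$. Suppose that one of the following holds.
\begin{enumerate}
\item\label{case:three} $X$ is a geodesically complete Euclidean polyhedron of dimension at most $3$.
\item\label{case:poly} $X$ is a geodesically complete Euclidean polyhedron of any dimension, and no space of directions has an exceptional factor.
\item\label{case:split} $G$ splits nontrivially over a subgroup that acts cocompactly on a closed convex subspace of $X$, for instance over a virtually abelian subgroup.
\item\label{case:cube} $X$ is a cube complex.
\end{enumerate}
Then there are a rank one element $g\in G$ and $m_0\geq1$ such that $G/\nclose{g^m}$ is a rank one group for every positive multiple $m$ of $m_0$.
\end{thm}

\begin{rem}
Any given finite subset of $G$ injects into $G/\nclose{g^m}$ once $m$ is large.
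\end{rem}

Case~\eqref{case:poly} includes Euclidean cone manifolds whose singular strata cross orthogonally. Case~\eqref{case:split} makes no assumption on the local structure of $X$. It includes all nonpositively curved graph manifolds, many of which are not virtually cocompactly cubulated \cite{HP}.

The obvious way to kill $g^m$ is to attach a Euclidean polygon along a closed geodesic. The corners of the polygon have angles less than $\pi$, so they must be placed at points where the geodesic is \emph{pinched}, meaning that its two directions are more than $\pi$ apart in the length metric of the link. But $X$ may have no such point. For example, in a Euclidean cone $3$-manifold that is singular along disjoint circles, every link has diameter $\pi$. We therefore change the space on which $G$ acts. The starting point is a \emph{seam}, which is a convex subspace $S$ with a product neighborhood $S\times D$ (see Definition~\ref{defn:seam}). A geodesic is \emph{pinched along $S$} if its $D$-component is pinched where it crosses $S$. The argument has the following outline:\medskip

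\begin{center}
a geodesic of $X$ is pinched along a seam\\
$\Downarrow$\\
$X$ lies non-convexly in a larger cocompact CAT(0) $G$-space\\
$\Downarrow$\\
in a third cocompact CAT(0) $G$-space, an axis is pinched at a point\\
$\Downarrow$\\
$G$ has CAT(0) quotients.
\end{center}\medskip

Most of Theorem~\ref{thm:intro} is thus a consequence of the following.

\begin{thm}\label{thm:seams}
Let $G$ be a rank one group acting geometrically on a CAT(0) space $X$ with a system of seams. Suppose that some line that bounds no flat half-plane is pinched along a seam, or that $X$ is geodesically complete and some geodesic segment is pinched along a seam. Then the conclusion of Theorem~\ref{thm:intro} holds.
\end{thm}

We do not prove Conjecture~\ref{conj} in full. In particular, we do not treat general Riemannian manifolds, general polyhedra with free faces, or exceptional links in dimension at least $4$. The spaces we construct are proper, but need not be polyhedral or finite dimensional.

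\subsection*{Organization}
In Section~\ref{sec:cat0} we recall facts about rank one elements and prove the gluing lemmas that we need. In Section~\ref{sec:bending} we bend $X$ along its seams. In Section~\ref{sec:fins} we add a coordinate for each seam, which carries the effect of the bending far along an axis. In Section~\ref{sec:pinching} we use the coordinates of two distant seams to pinch that axis. In Section~\ref{sec:quotient} we construct the quotients and prove Theorem~\ref{thm:seams}. In Section~\ref{sec:examples} we prove Theorem~\ref{thm:intro}.

\subsection*{Related work}
Rank one groups are acylindrically hyperbolic \cite{Osin,Sisto18}, and the algebraic properties of $G/\nclose{g^m}$ are known from Dahmani--Guirardel--Osin \cite{DGO}. That theory does not provide a CAT(0) structure. Even hyperbolicity of the quotient would not suffice, in view of the example announced in \cite{OAI}. The closest result to ours is \cite{AJW}, which treats free actions on cube complexes and has the stronger conclusion that the quotient is cubical. Mart\'inez-Pedroza and Wise attached polygons along axes in $2$-complexes of negative sectional curvature \cite[Thm~9.1]{MPW}, and our last step follows the same idea. Coning constructions that start from negative curvature appear in \cite{Gromov,FM,KM}. Lemma~\ref{lem:descent} adapts an argument of Daneri and Savar\'e \cite{DS}, and the subspaces to which we apply it resemble the two-convex sets of \cite{AKP}.

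\section{CAT(0) spaces}\label{sec:cat0}

We refer to \cite{BH} for background, including Reshetnyak's gluing theorem and the Cartan--Hadamard theorem. All CAT(0) spaces are proper. We write $\neb_r(S)$ for the closed $r$-neighborhood of $S$, and $u^+$ for $\max(u,0)$.

\subsection{Rank one elements}
A hyperbolic isometry $g$ has \emph{rank one} if its axes bound no flat half-plane. We denote their endpoints by $g^\pm$.

\begin{prop}\label{prop:rank one}
Let $G$ be a rank one group acting geometrically on $X$.
\begin{enumerate}
\item\label{R:ball} If a line $\gamma$ bounds no flat half-plane, then there are a ball $B$ and neighborhoods $U^\pm$ of $\gamma(\pm\infty)$ in $X\cup\partial X$ such that every geodesic from $U^-$ to $U^+$ meets $B$.
\item\label{R:ns} If $g$ has rank one, then $g^{\pm n}\to g^\pm$ uniformly on compact subsets of $(X\cup\partial X)-\{g^\mp\}$.
\item\label{R:dense} The pairs $(g^-,g^+)$, with $g\in G$ of rank one, are dense in $\partial X\times\partial X$.
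\item\label{R:morse} An infinite order element $g\in G$ has rank one if and only if it is Morse. In that case the stabilizer $E(g)$ of $\{g^-,g^+\}$ is the maximal virtually cyclic subgroup containing $g$.
\end{enumerate}
\end{prop}

See \cite[Sec~III.3]{Ballmann}, \cite[Thm~1.1]{Hamenstadt}, and \cite{BF,CS}. By \eqref{R:morse}, having rank one does not depend on $X$. A line $\gamma$ ending at $g^+$ bounds no flat half-plane. Otherwise a limit of the lines $g^{-n}\gamma$ would join $g^-$ to $g^+$ and bound one, contradicting \eqref{R:ball}.

\subsection{Attaching a corner}
Let $d_\Sigma$ denote the length metric on a space of directions, with value $\infty$ between different components. A geodesic is \emph{pinched} at an interior point if its two directions $\xi^\pm$ there satisfy $d_\Sigma(\xi^-,\xi^+)>\pi$.

\begin{lem}[Corner Lemma]\label{lem:corner}
Let $\sigma:[-r,r]\to Z$ be a geodesic in a CAT(0) space whose directions at $o=\sigma(0)$ satisfy $d_\Sigma(\xi^-,\xi^+)\geq\pi+\delta$, where $0<\delta<\pi$. Let $Z^+$ be obtained by attaching a Euclidean sector $Q$ of radius $r$ and angle $\pi-\delta$ along $\sigma$. Then $Z^+$ is CAT(0).
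\end{lem}

\begin{proof}
Take copies $Z_k,Q_k$ for $k\in\mathbb Z$. Glue one side of $Q_k$ to $\sigma[0,r]\subset Z_k$ and the other to $\sigma[-r,0]\subset Z_{k+1}$. By Reshetnyak's theorem, the resulting space $\widetilde Z$ satisfies the CAT(0) inequality. The shift $\tau$ fixes $o$, and $Z^+=\widetilde Z/\langle\tau\rangle$. For each direction $\xi$ at $o$ and each $k\neq0$ we have $d_\Sigma(\xi,\tau^k\xi)\geq(\pi+\delta)+(\pi-\delta)=2\pi$.

A geodesic triangle $\Delta$ in $Z^+$ lifts to a concatenation of three geodesics from some $x$ to some $\tau^kx$. If $k=0$, then $\Delta$ satisfies the CAT(0) inequality because the projection is $1$-Lipschitz. We can arrange $k=0$ whenever $o\in\Delta$.

Suppose that $k\neq0$ and $o\notin\Delta$. The directions from $o$ to a lifted side form a path whose length is at most the comparison angle at $o$ subtended by that side. So these three comparison angles sum to at least $2\pi$, and the three comparison triangles form a CAT(0) disc around a common vertex. Reshetnyak's majorization theorem gives a $1$-Lipschitz map from this disc to $Z^+$ taking its sides isometrically to those of $\Delta$. Hence $\Delta$ satisfies the CAT(0) inequality.
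\end{proof}

\subsection{Cutting by convex functions}
A locally Lipschitz $\lambda$-convex function $F$ on a CAT(0) space, with $\lambda\geq0$, has a downward gradient flow $\Phi$. Its speed is at most the local Lipschitz constant of $F$, and
\[
d(\Phi_sp,\Phi_sq)\leq e^{-\lambda s}d(p,q),\qquad
\tfrac{d}{ds}\,d(p,\Phi_sq)^2\leq 2\bigl(F(p)-F(\Phi_sq)\bigr).
\]
See \cite[Ch~5]{Bacak}. In our applications $F$ is a sum of functions on the factors of a product, and $\Phi$ is the product of their flows.

\begin{lem}[Descent Lemma]\label{lem:descent}
If a subset $Y$ is preserved by $\Phi$, then $F$ is $\lambda$-convex along every shortest path of $Y$.
\end{lem}

\begin{proof}
For $p,q$ in a compact set and small $0\leq a\leq b$, the inequalities above give
\[
d(\Phi_ap,\Phi_bq)^2\leq e^{-2\lambda a}\Bigl(d(p,q)^2-2(b-a)\bigl(F(q)-F(p)\bigr)+C(b-a)^2\Bigr).
\]
Let $\gamma:[0,1]\to Y$ be a shortest path of constant speed, and let $\eta\geq0$ be a smooth function vanishing at $0$ and $1$. The path $\gamma_s(u)=\Phi_{s\eta(u)}\gamma(u)$ lies in $Y$, and almost everywhere
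\[
|\gamma_s'|^2\leq e^{-2\lambda s\eta}\bigl(|\gamma'|^2-2s\eta'(F\circ\gamma)'+Cs^2\eta'^2\bigr).
\]
Since $\gamma$ minimizes energy, letting $s\to0$ gives $\int\bigl(\lambda\eta|\gamma'|^2+\eta'(F\circ\gamma)'\bigr)\leq0$. Thus $(F\circ\gamma)''\geq\lambda|\gamma'|^2$ as distributions.
\end{proof}

A closed subset $Y$ of a CAT(0) space is \emph{nonpositively curved at $y$} if, near $y$, its length metric is CAT(0) and induces the subspace topology.

\begin{lem}[Cutting Lemma]\label{lem:cut}
Let $Y$ be nonpositively curved at $y$. Let $F^\pm$ be convex Lipschitz functions, defined near $y$ in the ambient space, whose flows preserve $Y$ near $y$. If $Y'=Y\cap\{\min(F^+,F^-)\leq0\}$ contains $y$, then it is nonpositively curved at $y$. Near $y$, the two sets $Y\cap\{F^\pm\leq0\}$ are convex in both $Y$ and $Y'$.
\end{lem}

\begin{proof}
The proof of Lemma~\ref{lem:descent} is local, so $F^\pm$ are convex on a small CAT(0) ball of $Y$ about $y$. In that ball, $Y'$ is a union of two closed convex sets. Its length metric is obtained by gluing them along their intersection, so Reshetnyak's theorem applies.
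\end{proof}

We will apply Lemma~\ref{lem:cut} repeatedly, imposing one constraint at a time. The flows of each constraint are only required to preserve the earlier ones. A constraint is \emph{active} at $y$ if it holds there with equality. Inactive constraints can be ignored near $y$.

\section{Seams and bending}\label{sec:bending}

From now on $G$ is a rank one group acting geometrically on $X$.

\begin{defn}[Seams]\label{defn:seam}
A \emph{system of seams} is a locally finite $G$-invariant family $\{S_i\}$ of nonempty closed convex subspaces such that the following hold for some $r>0$.
\begin{enumerate}
\item Each $\neb_{4r}(S_i)$ splits isometrically as $S_i\times D_i$, with $S_i=S_i\times\{o\}$.
\item Each nonempty intersection $\bigcap_{i\in J}\neb_{4r}(S_i)$ splits as $\bigl(\bigcap_{i\in J}S_i\bigr)\times\prod_{i\in J}D_i$, with the same $D_i$-coordinates.
\end{enumerate}
A geodesic crossing $S_i$ is \emph{pinched along $S_i$} if its $D_i$-component is pinched at $o$.
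\end{defn}

A \emph{bent pair} $(\hD,D)$ is a compact CAT(0) space $\hD$ with a basepoint $o$, and a closed subset $D$ that is star-shaped about $o$ and locally convex away from $o$. For $e\in\hD$ we write $|e|=d(e,o)$ and $\rho(e)=d(e,D)$. Moving $e$ towards $o$ increases neither of these.

The next definition records everything that we use in Sections~\ref{sec:fins}--\ref{sec:quotient}.

\begin{defn}[Bending]\label{defn:bending}
A \emph{bending} of $X$ is a CAT(0) space $\hX$ with a geometric $G$-action and an equivariant embedding $X\subset\hX$ that preserves lengths of paths, together with the following data. There are a transitive $G$-set $I$, an invariant symmetric relation $\sim$ between distinct indices, a number $r>0$, and a locally finite equivariant family of closed convex sets $\hS_i\subset\hX$, with $S_i=\hS_i\cap X$ nonempty and convex in $X$. We require:
\begin{enumerate}
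\item\label{b:zone} $\hX-X$ is a union of open sets $O_i\subset\neb_r(\hS_i)$. Each is identified, by a locally isometric homeomorphism, with $\hS_i\times(\hD-D)$ for a bent pair $(\hD,D)$. If $e_i$ is the second coordinate, then $|e_i|$ and $\rho(e_i)$ are equivariant, and $\rho(e_i)$ extends continuously by zero.
\item\label{b:cross} If $i\neq j$ and $O_i$ meets $O_j$, then $i\sim j$. If $i\sim j$, then $\hS_i$ meets $\hS_j$, and the projection to $\hS_i$ maps $\hS_j$ into itself. Moreover, changing $e_i$ within $O_i$ then affects neither $e_j$ nor the distance to $\hS_j$.
\item\label{b:sc} For all $s,b>0$, the complement in $\hX$ of $\bigcup_i\{|e_i|>s,\ \rho(e_i)>b\}$ is simply connected.
\end{enumerate}
The bending is \emph{effective} if $\partial S_i\neq\partial X$, and some line of $X$ that bounds no flat half-plane is not a geodesic of $\hX$.
\end{defn}

\begin{thm}\label{thm:bending}
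If $X$ has an effective bending, then the conclusion of Theorem~\ref{thm:intro} holds.
\end{thm}

We prove this in Section~\ref{sec:quotient}. The present section produces bendings and chooses $g$.

\begin{rem}\label{rem:complete}
Suppose $X$ is geodesically complete. Then a bending is effective provided that some segment $[u,v]$ of $X$ crosses an $S_i$ in a single point and is not geodesic in $\hX$. Indeed, extend it to a ray $[u,\xi)$. By convexity of the distance to $S_i$ we have $\xi\notin\partial S_i$. If $g$ has rank one and $g^+$ is close to $\xi$, then $[u,g^+)$ is not geodesic in $\hX$. Any line extending this ray bounds no flat half-plane.
\end{rem}

\subsection{Bending along seams}
We would like to attach a corner to $D$ and take the product with $S$. However, the stabilizer of $S$ may move that corner through an infinite orbit, so we first average it.

\begin{construction}[Averaged corner]\label{const:average}
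Let $D$ be a compact CAT(0) space, and let $\sigma:[-r,r]\to D$ be pinched at $o=\sigma(0)$. Let $D^+$ be given by Lemma~\ref{lem:corner}. Let $K$ be the compact group of isometries of $D$ fixing $o$, with the uniform metric and its Haar probability measure.

Let $B$ be the space of $1$-Lipschitz maps from $K$ to the closed $r$-ball about $o$ in $D^+$, with the $L^2$ metric. It is closed under pointwise geodesics, so it is CAT(0). It is compact by the Arzel\`a--Ascoli theorem. The group $K$ acts on $B$ by right translation, and $x\mapsto(k\mapsto kx)$ embeds the $r$-ball of $D$ equivariantly in $B$. Since $D$ is locally convex in $D^+$ away from $o$, this embedding is a local isometry away from $o$. It also sends radial geodesics to geodesics.

Let $\hD$ be the union of $B$ and $D$ along this ball. It agrees with $B$ inside the sphere of radius $r$, and at that sphere it is glued along locally convex sets. So it is locally CAT(0). It contracts radially, and is therefore CAT(0). Thus $(\hD,D)$ is a $K$-invariant bent pair, and $|e|\leq r$ on $\hD-D$.

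Finally, $\sigma$ is not a local geodesic of $\hD$ at $o$. Indeed, for $0<u\leq r$, the $D^+$-distance from $k\sigma(-u)$ to $k\sigma(u)$ is at most $2u$ for all $k$, and is less than $2u$ for $k$ near the identity.
\end{construction}

\begin{prop}\label{prop:seams bend}
Under the hypotheses of Theorem~\ref{thm:seams}, $X$ has an effective bending.
\end{prop}

\begin{proof}
Retain only the orbit of the seam along which the given geodesic is pinched. Decrease $r$ so that Construction~\ref{const:average} applies to its $D$-component. The stabilizer of the seam preserves the splitting $S\times D$ and acts on $D$ through $K$. We can therefore replace every factor $D_i$ in Definition~\ref{defn:seam} by a copy $\hD_i$ of $\hD$, equivariantly and compatibly with the splittings of the intersections. Call the result $\hX$. It is locally a product of CAT(0) spaces, and $G$ acts on it properly and cocompactly.

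There is a radial homotopy of $\hD$ that shrinks the $r$-ball to $o$ and is stationary outside the $2r$-ball. Applied in all factors at once, it deforms $\hX$ into $X$ and preserves the subspaces in Definition~\ref{defn:bending}.\eqref{b:sc}. So these subspaces and $\hX$ are simply connected, and $\hX$ is CAT(0).

Let $\hS_i$ be the set where the $\hD_i$-coordinate is $o$. It is connected and locally convex, hence convex, and it has a neighborhood $\hS_i\times\hD_i$. Write $i\sim j$ when $S_i$ and $S_j$ are distinct and meet. Then $\hS_j$ intersects this neighborhood in $(\hS_i\cap\hS_j)\times\hD_i$. Let $x=(y,e)$ with $|e|\leq r$, and let $y'$ be the point of $\hS_i\cap\hS_j$ closest to $y$. The point $(y',e)$ locally minimizes the distance from $x$ on $\hS_j$, so it is the projection of $x$. This proves \eqref{b:cross}, and \eqref{b:zone} is clear.

The given geodesic is not geodesic in $\hX$, and it crosses a seam in a single point. So the bending is effective, using Remark~\ref{rem:complete} in the geodesically complete case.
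\end{proof}

\subsection{Choosing the relator}

\begin{lem}\label{lem:choose g}
For any effective bending there is a rank one element $g$ such that $\langle g\rangle$ acts freely on $I$, and no axis of $g$ in $\hX$ lies in $X$. Moreover, $g^\pm\notin\partial\hS_i$ for all $i$.
\end{lem}

\begin{proof}
Suppose $w$ has rank one and $w^+\in\partial S_i$. The sets $w^{-n}S_i$, for $n\geq0$, all meet a fixed ball. By local finiteness a nontrivial power of $w$ fixes $i$, and so $w^-\in\partial S_i$. Since $\partial S_i$ is a proper closed subset of $\partial X$, Proposition~\ref{prop:rank one}.\eqref{R:dense} now shows that it is nowhere dense. The same argument with translates, applied in $\hX$, shows that the last assertion of the lemma follows from the first.

Let $\gamma$ be the line in the definition of effectiveness, and let $B$ be its ball from Proposition~\ref{prop:rank one}.\eqref{R:ball}. Choose rank one elements $g_n$ with $g_n^\pm\to\gamma(\pm\infty)$, avoiding the boundaries of the finitely many $S_i$ that meet $B$. If a nontrivial power of $g_n$ fixes $i$, then $S_i$ contains a line from $g_n^-$ to $g_n^+$. For large $n$ this line meets $B$, which is impossible.

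Suppose that infinitely many $g_n$ have an $\hX$-axis contained in $X$. These axes subconverge to a line $\gamma'$ of $X$ that is geodesic in $\hX$ and parallel to $\gamma$, say at distance $c$. Parametrize both lines compatibly with the flat strip between them. For $u,v>0$,
\[
2u+2v=d_{\hX}\bigl(\gamma'(-u-v),\gamma'(u+v)\bigr)\leq d_{\hX}\bigl(\gamma(-u),\gamma(u)\bigr)+2\sqrt{v^2+c^2}.
\]
Letting $v\to\infty$ shows that $\gamma$ is geodesic in $\hX$, a contradiction.
\end{proof}

\section{Fins}\label{sec:fins}

Fix an effective bending and an element $g$ as in Lemma~\ref{lem:choose g}. We will cut a notch out of each $O_i$, obstructing the axes of $g$. We will also add a coordinate $t_i$, called a \emph{fin}, over a large neighborhood of $\hS_i$. The notch recedes as $t_i$ grows, so an axis climbs into the fin to avoid it. If climbing is cheap, then the axis lies in two distant fins at the same time.

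\subsection{Distant seams}
Let $\ell$ and $\ell_X$ be the translation lengths of $g$ on $\hX$ and $X$, and let
\[
\Gamma=\{x\in\hX: d(x,gx)\leq\ell_X\}.
\]
This set is convex. The centralizer of $g$ acts cocompactly on it and lies in $E(g)$, so $\Gamma$ is $\langle g\rangle$-cocompact. Let $I_\Gamma$ be the set of $i$ for which $O_i$ meets $\Gamma$. It consists of finitely many $\langle g\rangle$-orbits.

\begin{lem}\label{lem:distant}
For all sufficiently large even $n$, all $i\in I_\Gamma$, and $j=g^ni$, the following hold.
\begin{enumerate}
\item\label{d:far} $d(\hS_i,\hS_j)>\frac34n\ell+2r$.
\item\label{d:bounded} $\neb_c(\hS_i)\cap\neb_c(\hS_j)$ is bounded for every $c$.
\item\label{d:sep} No $\hS_k$ meets both $\hS_i$ and $\hS_j$.
\item\label{d:private} If $w\in G$ and $w\Gamma$ meets both $O_i$ and $O_j$, then $w\in E(g)$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to treat one $i$. Let $C=\neb_r(\hS_i)$. By Proposition~\ref{prop:rank one}.\eqref{R:ns}, the closures of $g^{\pm k}C$ in $\hX\cup\partial\hX$ converge to $g^\pm$. In particular, the projections of $g^{\pm k}C$ to an axis eventually miss a given fundamental segment. So the projection of $C$ is bounded, which gives \eqref{d:far}. The closures of $g^{-n/2}C$ and $g^{n/2}C$ are eventually disjoint, which gives \eqref{d:bounded}.

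By Proposition~\ref{prop:rank one}.\eqref{R:ball}, geodesics from $g^{-n/2}C$ to $g^{n/2}C$ meet a fixed ball, and they subconverge to a line from $g^-$ to $g^+$. That ball meets $\hS_k$ for only finitely many $k$, and meets $w\Gamma$ for only finitely many cosets $w\langle g\rangle$. If \eqref{d:sep} or \eqref{d:private} failed for infinitely many $n$, then such a line would lie in some $\hS_k$, or in some $w\Gamma$ with $w\notin E(g)$. Both are impossible.
\end{proof}

Fix such an $n$, and set $R=\frac34n\ell$ and $f_i(x)=(d(x,\hS_i)-r)^+$. The function $f_i$ is convex and $1$-Lipschitz, and it vanishes on $O_i$.

\subsection{The finned space}
The axes of $g$ in $\hX$ form a compact family, and none lies in $X$. So there is $s_0>0$ such that each has a point where some $\rho(e_i)$ exceeds $2s_0$. Choose $0<b<\min(s_0,R)$ so small that, near each $e\in\hD$ with $|e|\geq s_0/2$ and $\rho(e)\leq2b$, the function $\rho$ is the distance to a convex set. Let $h=b/2$. For $s\geq s_0$, define
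\[
\nu_i=\min\bigl(|e_i|-s,\ \rho(e_i)-b\bigr)\ \text{ on }O_i,\qquad \nu_i=-\infty\ \text{ elsewhere}.
\]
Take the maximum of all the $\nu_i^+$ along an axis, and let $\zeta$ be the minimum of this quantity over all axes. It depends continuously on $s$, is positive for $s=s_0$, and vanishes for $s=r$. We can therefore choose $s$ to make $\zeta$ positive and as small as we wish.

\begin{construction}[Fins]\label{const:fins}
For $\eps>0$, let $Z$ be the space of pairs $(x,t)$, where $x\in\hX$ and $t=(t_i)_{i\in I}$ is a finitely supported family of nonnegative numbers. Its squared metric is $d(x,x')^2+\eps\sum_i(t_i-t_i')^2$. The group $G$ acts diagonally, permuting the coordinates $t_i$. Put
\[
T_i=\sum_{j\neq i,\ j\not\sim i}t_j,\qquad F_i=t_i+\eps T_i+\frac hRf_i(x)-h.
\]
Let $Y\subset Z$ be defined by the following constraints, for all $i\in I$:
\begin{align}
&\min(t_i,F_i)\leq0,\tag{$A_i$}\\
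&\nu_i(x)\leq\min(t_i,h/2)-2\eps T_i.\tag{$B_i$}
\end{align}
\end{construction}

Constraint $(A_i)$ implies that $t_i\leq h$, and that $t_i=0$ unless $f_i\leq R$. So $Y$ lies locally in the product of $\hX$ with a finite dimensional orthant, and $\sum t_i$ is bounded independently of $\eps$. We take $\eps$ so small that $2\eps T_i<h/2$ throughout. Note that $Y$ contains $X\times\{0\}$.

\begin{prop}\label{prop:Y}
With its length metric, $Y$ is CAT(0) and $G$ acts geometrically on it.
\end{prop}

\begin{proof}
We work near a point of $Y$ and apply Lemma~\ref{lem:cut}, first to the constraints $(A_i)$ and then to the active $(B_i)$. We multiply each function by $\eps$ before taking its flow. A coordinate that is being lowered stops when it reaches zero.

\textbf{Imposing $(A_i)$:} The flow of $t_i$ lowers $t_i$, and this preserves every $(A_j)$. The flow of $F_i$ lowers $t_i$ at rate $1$, lowers each summand of $T_i$ at rate $\eps$, and moves $x$ towards $\hS_i$ at speed at most $\eps$. We check that $F_j$ does not increase while $t_j>0$, for $j\neq i$. If $j\sim i$, then $f_j$ does not increase, since it is convex and the projection to $\hS_i$ is $1$-Lipschitz and preserves $\hS_j$. Otherwise, the decrease of $t_j$ at rate $\eps$ compensates for the motion of $x$.

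\textbf{Imposing $(B_i)$:} Where this is active we have $|\nu_i|\leq h/2$. By the choice of $b$, the constraint is locally given by the minimum of one or two convex functions
\[
\varphi-\min(t_i,h/2)+2\eps T_i,\qquad\text{where }\varphi=|e_i|-s\ \text{ or }\ \varphi=\rho(e_i)-b.
\]
The flow of such a function moves $e_i$ at speed $\eps$, lowers each summand of $T_i$ at rate $2\eps$, and raises $t_i$ at rate $1$ while $t_i<h/2$.

It preserves $(A_i)$, since $f_i=0$ here and so $F_i<0$ when $t_i\leq h/2$. If $j\neq i$, $j\not\sim i$ and $t_j>0$, then $F_j$ changes at rate at most $-2\eps+\eps+\eps=0$. If $j\sim i$, then $t_j$, $f_j$ and $\nu_j$ are unchanged and $T_j$ does not increase, so $(A_j)$ and $(B_j)$ are preserved. No other $(B_j)$ is active, by Definition~\ref{defn:bending}.\eqref{b:cross}.

\textbf{Simple connectivity:} Let $t^0_i=\nu_i(x)^+$. For $(x,t)\in Y$ we have $t^0_i\leq\min(t_i,h/2)$. Conversely, if all $\nu_i(x)\leq h/2$ then $(x,t^0)\in Y$, since $T_i$ vanishes at $t^0$ when $x\in O_i$. The linear homotopy from $t$ to $t^0$ preserves $(A_i)$ because it lowers coordinates, and preserves $(B_i)$ because the right side is concave in $t$. So $Y$ deformation retracts to a copy of $\bigcap_i\{\nu_i\leq h/2\}$, which is simply connected by Definition~\ref{defn:bending}.\eqref{b:sc}.

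Finally, $Y\to\hX$ is a proper equivariant map, so the action is proper and cocompact. Hence $Y$ is complete, and the Cartan--Hadamard theorem applies.
\end{proof}

\subsection{Axes use two fins at once}

\begin{prop}\label{prop:overlap}
If $\zeta$ is sufficiently small, and then $\eps$ is sufficiently small, every axis of $g$ in $Y$ has a point where $t_i>0$ and $t_{g^ni}>0$ for some $i\in I_\Gamma$.
\end{prop}

\begin{proof}
All paths in this proof are parametrized by $\mathbb R$ so that $g$ acts by $u\mapsto u+1$. Let $\En(t)=\int_0^1\sum_i(t_i')^2$. Since $\langle g\rangle$ acts freely on $I$, this is the sum of $\int_{\mathbb R}(t_i')^2$ over orbit representatives. Call $(x,t)$ \emph{admissible} if $x$ is an axis of $g$ in $\hX$, $\En(t)<\infty$, and for all $i$,
\[
\nu_i(x)^+\leq t_i\leq\min\bigl(h/4,\ h(1-f_i(x)/R)^+\bigr).
\]
The set $\Gamma\cap\{f_i\leq R\}$ is bounded, and is nonempty for only finitely many $\langle g\rangle$-orbits of $i$. Along an axis realizing $\zeta$, the functions $t_i=\zeta(1-f_i/R)^+$ therefore give an admissible path with $\En(t)\leq C\zeta^2$. Here $C$ does not depend on $s$.

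Given an admissible path and a small $\delta>0$, let $t_i^\delta=\bigl(t_i+\delta(1-4f_i/R)\bigr)^+$. This raises $t_i$ by $\delta$ on $O_i$. Where $f_i\geq R/2$ it lowers $t_i$ by at least $\delta$, or to zero. So $(x,t^\delta)$ lies in $Y$ for all sufficiently small $\eps$. Any axis $(x_\eps,t_\eps)$ in $Y$ then satisfies
\[
\int_0^1|x_\eps'|^2+\eps\,\En(t_\eps)\leq\ell^2+\eps\,\En(t^\delta),
\qquad\text{while}\qquad \int_0^1|x_\eps'|^2\geq\ell^2.
\]
Also $\limsup_{\delta\to0}\En(t^\delta)\leq\En(t)$, and $x_\eps$ lies in $\Gamma$ because $X\times\{0\}\subset Y$.

Consequently, after shifting parameters, any sequence of axes with $\eps\to0$ subconverges locally uniformly to a path $(x,t)$, where $x$ is an axis and $\En(t)$ is at most the infimum over admissible paths. Each $t_i$ is supported in an interval of bounded length, so $t_i\leq C'\zeta$. We choose $\zeta$ with $C'\zeta\leq h/4$. The other inequalities pass to the limit, so $(x,t)$ is admissible and minimizes $\En$.

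Since $\zeta>0$, there are $u_0$ and $i\in I_\Gamma$ with $t_i(u_0)\geq\nu_i(x(u_0))>0$. For $|u-u_0|\leq9n/16$ we have $f_i(x(u))\leq3R/4$, so the upper bound on $t_i$ there is the constant $h/4$. Thus $t_i$ is concave on this interval, since otherwise raising it to a chord would decrease $\En$. Hence $t_i$ is positive on the interior of the interval. In particular,
\[
t_i(u_0+n/2)>0\qquad\text{and}\qquad t_{g^ni}(u_0+n/2)=t_i(u_0-n/2)>0.
\]
The same inequalities hold for the axes far along the subsequence. So there is no sequence of counterexamples with $\eps\to0$.
\end{proof}

\section{Pinching an axis}\label{sec:pinching}

The goal of this section is the following.

\begin{thm}\label{thm:pinch}
$G$ acts geometrically on a CAT(0) space in which $g$ has an axis $\alpha$ that is pinched at a point $p$. The stabilizer of $\alpha$ is $E(g)$, and no other translate of $\alpha$ contains $p$.
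\end{thm}

Fix $\zeta$ and $\eps$ as in Proposition~\ref{prop:overlap}. A \emph{pair} is a $G$-translate of some $\{i,g^ni\}$ with $i\in I_\Gamma$. For a pair $P=\{i,j\}$, let $V_P=Y\cap\{t_i>0,\ t_j>0\}$. By Lemma~\ref{lem:distant}.\eqref{d:bounded}, $V_P$ is bounded and $P$ has finite stabilizer. The sets $V_P$ form a locally finite family. By Proposition~\ref{prop:overlap} and compactness, there is $a>0$ such that every axis of $g$ in $Y$ has a point where $\min(t_i,t_j)>a$ for some pair.

\begin{rem}[Room to move]\label{rem:room}
On $V_P$ the constraints $(B_i)$ and $(B_j)$ are vacuous, by Lemma~\ref{lem:distant}.\eqref{d:far}. By Lemma~\ref{lem:distant}.\eqref{d:sep}, every $T_k$ has $t_i$ or $t_j$ as a summand. So lowering both $t_i$ and $t_j$ decreases every $F_k$, and relaxes every remaining $(B_k)$, at a definite rate. Therefore a motion in $V_P$ preserves $Y$ if it lowers $t_i$ and $t_j$ at a definite rate, keeps zero coordinates zero, and changes everything else slowly enough.
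\end{rem}

\subsection{A bounded notch}
Choose points $x_P\in\hX$ equivariantly. Fix $\theta>0$ with $2\theta h<a/4$. For $P=\{i,j\}$ and a small $\kappa>0$, let
\[
\psi_P=\theta(t_i+t_j)+\kappa\Bigl(d(x,x_P)^2+\sum_kt_k^2\Bigr),\qquad
H_P^+=t_i+\psi_P,\qquad H_P^-=t_j+\psi_P.
\]
Let $H_P=\min(H_P^+,H_P^-)$. We take $\kappa$ so small that $\psi_P<a/2$ on $V_P$.

We will later perturb $H_P$ by an equivariant family of functions $\beta_P=\varphi(x)+\sum_k\varphi_k(t_k)$. Here the summands are nonnegative, Lipschitz, and $\lambda$-convex for some $\lambda\in\mathbb R$, and $\varphi_k(0)=0$. Given such a family and $\eta\geq0$, let $Y_\eta\subset Y$ be defined by the constraints
\begin{equation}
H_P+\eta\beta_P\leq a\quad\text{on }V_P.\tag{$C_P$}
\end{equation}
The space $Y_0$ does not depend on the $\beta_P$.

\begin{lem}\label{lem:Yeta}
If $\kappa$ is sufficiently small, then for every such family and all sufficiently small $\eta\geq0$, the space $Y_\eta$ is CAT(0) and $G$ acts geometrically on it. Near a point where $(C_P)$ is active, the flows of $H_P^\pm+\eta\beta_P$ preserve $Y$ and each other active $(C_{P'})$.
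\end{lem}

\begin{proof}
For small $\eta$, the functions $H_P^\pm+\eta\beta_P$ are $\lambda$-convex with $\lambda>0$. Where $(C_P)$ is active or fails, we have $t_i,t_j>a/4$. The flows lower $t_i$ and $t_j$ at rate at least $\theta/2$, move $x$ at speed $O(\kappa)$, and change each other positive $t_k$ at rate $-2\kappa t_k+O(\eta)$. They keep zero coordinates zero. So they preserve $Y$ by Remark~\ref{rem:room}.

If $(C_{P'})$ is also active, then its two coordinates exceed $a/4$. Hence $H_{P'}+\eta\beta_{P'}$ changes at rate at most $-\kappa a/2+O(\kappa^2)+O(\eta)$. This is negative when $\kappa$ and then $\eta$ are small. So $Y_\eta$ is nonpositively curved by Lemma~\ref{lem:cut}.

Consider the deformation retraction in Proposition~\ref{prop:Y}. Its image misses every $V_P$, since $t_i^0=t_j^0=0$ on $V_P$. It lowers all coordinates, and where $(C_P)$ is active it lowers $t_i$ and $t_j$ at rate at least $a/4$. So it preserves $Y_\eta$ for small $\eta$, and $Y_\eta$ is simply connected.
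\end{proof}

Fix $\kappa$, and let $\alpha$ be a unit speed axis of $g$ in $Y_0$. Let $\Lambda_P$ be the set of points of $V_P$ that lie on a translate of $\alpha$ and satisfy $H_P=a$.

\begin{lem}\label{lem:contact}
Suppose $\alpha'$ is a translate of $\alpha$ with $\alpha'(0)\in\Lambda_P$. On each side of $0$, one of the functions $H_P^\pm$ satisfies $H_P^\pm(\alpha'(u))\leq a-c|u|$ for some $c>0$ and all small $u$. In particular, $\Lambda_P$ is finite.
\end{lem}

\begin{proof}
Impose $(C_P)$ last. Near $\alpha'(0)$, the space $Y_0$ is the union of the convex sets $\{H_P^\pm\leq a\}$. So on each side of $0$, the path $\alpha'$ initially lies in one of them. There it is a geodesic of the space defined without $(C_P)$, and the corresponding function is strictly convex along it by Lemma~\ref{lem:descent}. That function is at most $a$, and equals $a$ at $0$. This gives the estimate. Finiteness follows since only finitely many translates of $\alpha$ meet $V_P$.
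\end{proof}

\subsection{Sharpening the notch}
If $\Lambda_P$ is empty, let $\beta_P=0$. Otherwise let $\Lambda^x$ and $\Lambda^k$ be the finite sets of values of $x$ and $t_k$ on $\Lambda_P$, and put
\[
\beta_P=\chi\bigl(d(x,\Lambda^x)\bigr)+\sum_k\chi\bigl(d(t_k,\Lambda^k\cup\{0\})\bigr).
\]
Here $\chi$ is smooth and nondecreasing, and $\chi(u)=u$ near $0$. We take $\chi$ constant beyond a third of the least distance between distinct points of any one of the sets $\Lambda^x$ or $\Lambda^k\cup\{0\}$, for any $P$. These functions have the form required above. Moreover, $\beta_P$ vanishes on $\Lambda_P$, and near each $p\in\Lambda_P$ it is comparable to the ambient distance $d_Z(\cdot,p)$.

By Lemma~\ref{lem:contact} and compactness, we can fix $\eta>0$ so small that all translates of $\alpha$ lie in $Y_\eta$, and that the estimates of Lemma~\ref{lem:contact} also hold for $H_P^\pm+\eta\beta_P$. As $Y_\eta\subset Y_0$, the line $\alpha$ is an axis in $Y_\eta$.

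\begin{proof}[Proof of Theorem~\ref{thm:pinch}]
We use the space $Y_\eta$. By the choice of $a$, the subspace $Y_0$ contains no axis of $g$ in $Y$. So there is a point $p=\alpha(0)$ at which $\alpha$ is not locally shortest in $Y$. Throughout, $c$ denotes various positive constants.

\textbf{A linear cost for missing $p$:} Choose a minimal collection of the constraints defining $Y_0$ in $Y$, all active at $p$, for which $\alpha$ is locally shortest at $p$. Let $(C_P)$ be one of them. Let $(U,d)$ be a CAT(0) ball about $p$ in the subspace of $Y$ defined by the others. The sets $U^\pm=U\cap\{H_P^\pm\leq a\}$ are convex. Let $u=\alpha(-\tau)$ and $v=\alpha(\tau)$ for small $\tau$. The distance from $u$ to $v$ in $U^+\cup U^-$ is $2\tau$, whereas $d(u,v)<2\tau$. So we may assume that $\alpha[-\tau,0]\subset U^+$ and $\alpha[0,\tau]\subset U^-$.

Let $q\in U^+\cap U^-$ be close to $p$, and let $\mu=a-H_P(q)$. The comparison angle at $q$ between $u$ and $v$ is bounded away from $\pi$, and the ball of radius $c\mu$ about $q$ lies in $U^+\cup U^-$. Cutting the corner of $[u,q]\cup[q,v]$ inside this ball saves length at least $c\mu$. Therefore
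\begin{equation}\label{eq:cost}
d(u,q)+d(q,v)\geq2\tau+c\,\bigl(a-H_P(q)\bigr).
\end{equation}

\textbf{Comparing metrics:} Let $d_\eta$ be the length metric of $Y_\eta$. We claim that $d_\eta(p,q)\leq C\,d_Z(p,q)$ for $q\in Y_\eta$ near $p$. At both $p$ and $q$, lower the coordinates of all pairs $P'$ with $p\in V_{P'}$ by a large fixed multiple of $d_Z(p,q)$. By Remark~\ref{rem:room}, these two paths and the ambient segment joining their ends lie in $Y_\eta$. For $(A_k)$, note that either $t_k$ vanishes at both $p$ and $q$, or $F_k\leq0$ at one of them. This proves the claim.

\textbf{Pinching:} Near $p$, the space $Y_\eta$ is the union of the convex sets $W^\pm=\{H_P^\pm+\eta\beta_P\leq a\}$, and $\alpha$ passes from one to the other. For $q\in W^+\cap W^-$ we have $a-H_P(q)\geq\eta\beta_P(q)\geq c\,d_\eta(p,q)$. Since $d_\eta\geq d$ near $p$, inequality~\eqref{eq:cost} gives
\[
d_\eta(u,q)+d_\eta(q,v)\geq2\tau+c\,d_\eta(p,q).
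\]
By the first variation formula, every direction $\xi$ at $p$ pointing into $W^+\cap W^-$ satisfies $\cos\angle(u,\xi)+\cos\angle(\xi,v)\leq-c$. Hence $\angle(u,\xi)+\angle(\xi,v)\geq\pi+c$.

A path in the space of directions between the two directions of $\alpha$ contains a direction tangent to both $W^+$ and $W^-$. Such a direction is a limit of directions pointing into $W^+\cap W^-$, because every geodesic from $W^+$ to $W^-$ meets their intersection. So the path has length at least $\pi+c$, and $\alpha$ is pinched at $p$.

\textbf{Translates of $\alpha$:} A pinched line bounds no flat strip, so it is parallel to no other line. Hence the stabilizer of $\alpha$ is $E(g)$.

Write $P=\{i,j\}$, and suppose that $p\in w\alpha$. Near a point with $x\notin O_i$, lowering $t_i$ preserves $Y_0$. If the projection of $w\alpha$ to $\hX$ missed $O_i$, then $t_i$ would be convex along $w\alpha$ by Lemma~\ref{lem:descent}. Being bounded, it would be a positive constant. The projection would then stay close to $\hS_i$, contradicting Lemma~\ref{lem:choose g}. So the projection meets $O_i$, and likewise $O_j$. It lies in $w\Gamma$, since $X\times\{0\}\subset Y_0$.

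Now $P=w_0\{k,g^nk\}$ for some $k\in I_\Gamma$, and Lemma~\ref{lem:distant}.\eqref{d:private} gives $w_0^{-1}w\in E(g)$. This applies in particular to $w=1$. So $w\in E(g)$ and $w\alpha=\alpha$.
\end{proof}

\section{The quotients}\label{sec:quotient}

We use the following consequence of the Dehn filling theorem.

\begin{prop}\label{prop:DGO}
Let $g$ be a rank one element of a rank one group $G$. There is $m_0$ such that, for each positive multiple $m$ of $m_0$, the subgroup $M=\nclose{g^m}$ is free, $M\cap E(g)=\langle g^m\rangle$, and $G/M$ has an infinite order Morse element and is not virtually cyclic. Any given finite subset injects into $G/M$ for large $m$.
\end{prop}

\begin{proof}
The element $g$ is loxodromic for a non-elementary acylindrical action on a hyperbolic space \cite{Sisto18,Osin}. Choose loxodromics $g_1,g_2$ so that $g,g_1,g_2$ are pairwise non-commensurable. Then $\{E(g),E(g_1),E(g_2)\}$ is hyperbolically embedded \cite[Thm~6.8]{DGO}. Choose a large $m_0$ with $\langle g^{m_0}\rangle$ normal in $E(g)$, and apply \cite[Thm~7.19]{DGO} to the kernels $\langle g^m\rangle,1,1$. It shows that $M$ is a free product of conjugates of $\langle g^m\rangle$, and gives the statements about $M\cap E(g)$ and finite subsets. It also shows that $E(g_1)$ and $E(g_2)$ inject as a hyperbolically embedded pair in $G/M$. They are infinite with finite intersection, and they are Morse by \cite{Sisto16}.
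\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:bending} and~\ref{thm:seams}]
By Proposition~\ref{prop:seams bend} it suffices to prove Theorem~\ref{thm:bending}. Let $Y_\eta$, $\alpha$ and $p$ be as in Theorem~\ref{thm:pinch}, and let $M$ be as in Proposition~\ref{prop:DGO}. As $M$ is torsion-free, $Y_\eta/M$ is locally CAT(0) with fundamental group $M$.

The orbit $E(g)p$ divides the circle $\alpha/\langle g^m\rangle$ into segments of bounded length. For large $m$, let $\Pi$ be the convex Euclidean polygon inscribed in a circle that has these consecutive side lengths. The group $E(g)/\langle g^m\rangle$ acts on $\Pi$ by isometries, and the angles of $\Pi$ tend uniformly to $\pi$ as $m\to\infty$. For each $M$-orbit of translates of $\alpha$, attach a copy of $\Pi$ along the corresponding closed geodesic of $Y_\eta/M$. The resulting space $X^*$ is simply connected, and $G/M$ acts on it properly and cocompactly.

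Near a point of $Y_\eta/M$ that is not a corner, $X^*$ is obtained by attaching finitely many half-discs along geodesics. So it is locally CAT(0) by Reshetnyak's theorem. At a corner, exactly one sector is attached, by the last assertion of Theorem~\ref{thm:pinch}. So Lemma~\ref{lem:corner} applies for large $m$. After replacing $m_0$ by a multiple, $X^*$ is therefore CAT(0). The Morse element of $G/M$ acts on it with rank one \cite{CS}.
\end{proof}

\section{Finding seams}\label{sec:examples}

\subsection{Cube complexes and splittings}
When $D$ is an interval with $o$ in its interior, every geodesic that crosses the seam is pinched along it.

\begin{proof}[Proof of Theorem~\ref{thm:intro}.\eqref{case:cube}]
The hyperplanes form a system of seams, and a rank one axis crosses one of them. Apply Theorem~\ref{thm:seams}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}.\eqref{case:split}]
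Virtually abelian subgroups satisfy the hypothesis by the Flat Torus Theorem. Let $\mathcal T$ be the Bass--Serre tree of the splitting. Using a partition of unity and barycenters, choose a continuous equivariant map $\phi:X\to\mathcal T$ that sends compact sets into finite subtrees. The preimage of a vertex or open edge lies within bounded distance of an orbit of its stabilizer. By hypothesis, we can equivariantly choose closed convex $G_e$-cocompact sets $C_e$ containing the preimages of the open edges $e$.

For an endpoint $v$ of $e$, let $A_{e,v}$ be the union of $C_e$ with the preimage of the component of $\mathcal T-e$ containing $v$. The frontier of that preimage lies in $C_e$, so $A_{e,v}$ is convex. Let $X_v=\bigcap_{e\ni v}A_{e,v}$. It is $G_v$-cocompact, since it lies in $\phi^{-1}(v)\cup\bigcup_{e\ni v}C_e$. If $e$ joins $v$ to $v'$, then $X_e=X_v\cap X_{v'}$ is nonempty, convex, and contained in $C_e$.

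Join the spaces $X_v$ by the cylinders $X_e\times[0,1]$. This gives a CAT(0) space $X'$ with a geometric $G$-action, in which the sets $X_e\times\{1/2\}$ form a system of seams. An element that is hyperbolic on $\mathcal T$ has an axis in $X'$ that crosses a seam. So on each side of that seam, the rays diverging from it determine a nonempty open subset of $\partial X'$. By Proposition~\ref{prop:rank one}.\eqref{R:dense}, some rank one axis crosses the seam. Apply Theorem~\ref{thm:seams} to $X'$.
\end{proof}

\subsection{Polyhedra without exceptional links}
Diameters of links are measured in the length metric. Call an indecomposable factor \emph{wide} if it has positive dimension and diameter greater than $\pi$.

\begin{proof}[Proof of Theorem~\ref{thm:intro}.\eqref{case:poly}]
Trees are covered by \eqref{case:cube}, so assume $\dim X\geq2$. If no space of directions has a wide factor, then all links are spherical buildings. In that case $X$ is a Euclidean building \cite{CL}, and has no rank one isometry. So let $k$ be the largest dimension of a wide factor. Let $\mathcal S$ be the set of pairs $(x,N)$, where $N$ is a $k$-dimensional wide factor at $x$.

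Near $x$, identify $X$ with its tangent cone $\mathbb R^d\times\prod_j\Cone(N_j)$. Let $y$ be a nearby point. If the $j$th coordinate of $y$ is zero, then $N_j$ is also a factor at $y$. Otherwise it is replaced by the factors of a suspended link of $N_j$. These have dimension less than $k$ if $N_j$ is wide. If $N_j$ is not wide, then it is a building or a finite set, and none of them is wide. So the $k$-dimensional wide factors at $y$ are exactly those at $x$ whose coordinate vanishes at $y$.

Thus, writing the tangent cone at $x$ as $C\times\Cone(N)$, we can model $\mathcal S$ near $(x,N)$ on $C$. Each component $S_i$ of $\mathcal S$ is complete and maps to $X$ by a local isometry, so it embeds as a convex subspace \cite[Prop~II.4.14]{BH}. The family $\{S_i\}$ is invariant and locally finite.

By cocompactness, there is $r>0$ such that every ball of radius $20r$ lies in one of these conical charts. The local splittings are compatible, as they are given by the projection to $S_i$ and by parallelism. Since $S_i$ is simply connected, they combine to a splitting $\neb_{4r}(S_i)=S_i\times D_i$, where $D_i$ is the $4r$-ball in $\Cone(N)$. If several of these neighborhoods have a common point, then they come from distinct factors in one chart, and the same argument applies along the intersection of the $S_i$. So $\{S_i\}$ is a system of seams.

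Two points of $N$ at distance greater than $\pi$ determine a segment pinched along a seam. Apply Theorem~\ref{thm:seams}.
\end{proof}

\subsection{Dimension three}
A \emph{hemispherex} is obtained from the unit $2$-sphere by attaching hemispheres along great circles that have no common point. Ballmann and Brin proved that a compact geodesically complete $2$-dimensional CAT(1) spherical polyhedron of diameter $\pi$ is a spherical building, the join of a finite set with a graph, or a hemispherex \cite{BB}. There are no exceptional graphs \cite{CL}, so hemispherices are the only obstacle in dimension three.

Let $L$ be a hemispherex. Suppose two attached hemispheres have distinct boundary circles, meeting at $\pm e$. Each contains a meridian from $e$ to $-e$ through its \emph{pole}, by which we mean its center. We can attach a spherical lune of angle $\pi-\delta$ along these two meridians, and we call $\pm e$ the \emph{axis} of the lune.

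\begin{lem}\label{lem:hemispherex}
Let $\widehat L$ be obtained from $L$ by attaching one such lune for each of some collection of pairs of hemispheres. If $\delta$ is sufficiently small, then $\widehat L$ is CAT(1).
\end{lem}

\begin{proof}
The link $\widehat N$ of $e$ in $\widehat L$ is obtained from its link $N$ in $L$ by adding arcs of length $\pi-\delta$. Each joins two points at distance greater than $\pi$ in $N$, and distinct endpoints of added arcs are at distance at least $\pi$. So $\widehat N$ has girth at least $2\pi$ for small $\delta$. Hence $\widehat L$ is locally CAT(1), and it suffices to rule out a closed geodesic $c$ of length less than $2\pi$ \cite[Prop~II.4.16]{BH}.

The union of $L$ with the lunes of one axis is CAT(1), since it is the suspension of $\widehat N$ with hemispheres attached along great circles. So $c$ enters the interiors of lunes with two different axes. Each passage through a lune either is a meridian or crosses from one side to the other. In both cases it meets the closed middle meridian. Fix a small $\lambda>0$, and take $\delta$ much smaller than $\lambda$.

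Suppose first that each lune entered by $c$ has a side whose pole is at distance greater than $\lambda$ from $c$. Extend each crossing beyond that side until it has turned through angle $\pi$ about the axis. The extension stays within angle $\delta$ of that side. For different axes, these angular neighborhoods meet only within distance $\lambda$ of the poles. So the extension cannot enter a lune with another axis, and it takes place in the suspension of $\widehat N$. The extended crossing therefore has length $\pi$, as does a meridian. Arcs obtained from different axes have disjoint interiors, so $c$ has length at least $2\pi$.

Otherwise, $c$ passes within $\lambda$ of both poles of some lune. The open balls of radius $(\pi-\delta)/2$ about these poles are disjoint and miss all middle meridians. Each contains an arc of $c$ of length at least $\pi-\delta-2\lambda$. So every point of $c$ outside the two balls is within $\pi/2+2\delta+4\lambda$ of both poles. However, $c$ meets the middle meridian of a lune with a different axis. That axis misses the boundary circle of one of the two hemispheres, so the meridian lies at a definite distance from this hemisphere and its adjacent half-lunes. Its distance from the pole thus exceeds $\pi/2$ by an amount independent of $\lambda$ and $\delta$. This is a contradiction.
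\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}.\eqref{case:three}]
If some vertex link has diameter greater than $\pi$, then the orbit of that vertex is a system of seams and Theorem~\ref{thm:seams} applies. By \eqref{case:poly}, we may therefore assume that all vertex links have diameter $\pi$ and that one of them is a hemispherex.

Let $N$ be the link of an edge of $X$. A \emph{free arc} of $N$ is an arc of length $\pi$ between branch points, with no branch point in its interior. A \emph{marking} of the edge is a pair of midpoints of free arcs at distance greater than $\pi$ in $N$.

Consider a marked edge with direction $e$ in a vertex link $L$. Since $N$ has diameter greater than $\pi$, the classification leaves two possibilities. If $L=F*N$ with $F$ finite and $e\in F$, then the marking continues along all the edges in $F$. If $L$ is a hemispherex, then the markings at $e$ correspond to the pairs of hemispheres with distinct boundary circles through $\pm e$, and each continues along $-e$. In particular, markings exist. Continuing a marking in all possible ways gives a convex tree $S$, together with a convex product $S\times\sigma\subset X$, where $\sigma$ is a segment of small length $2r$ in the two marked directions. Let $\{S_i\times\sigma\}_{i\in I}$ be one orbit of these. It is locally finite, since each edge has finitely many markings.

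Let $Q$ be a sector of radius $r$ and angle $\pi-\delta$. Form $\hX$ by attaching $S_i\times Q$ along each $S_i\times\sigma$. Away from the trees, the gluing is along locally convex sets. At a point of a tree, the link either is as in Lemma~\ref{lem:hemispherex}, or is the join of a finite set with a graph $\widehat N$, obtained from $N$ by adding an arc of length $\pi-\delta$ for some of its markings. As in that lemma, $\widehat N$ has girth at least $2\pi$ for small $\delta$. So $\hX$ is locally CAT(0). It is simply connected, hence CAT(0).

Take $\hS_i=S_i$, the bent pair $(Q,\sigma)$, and the empty relation $\sim$. Conditions \eqref{b:zone} and \eqref{b:cross} of Definition~\ref{defn:bending} are immediate. Condition \eqref{b:sc} follows from van Kampen's theorem, since the part of $Q$ that remains is star-shaped and contains $\sigma$. The bending is effective by Remark~\ref{rem:complete}, and Theorem~\ref{thm:bending} completes the proof.
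\end{proof}

\end{document}
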